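\documentclass[12pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcF}{\mathcal F}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Ginzburg-Landau system with general potential: necessary and sufficient conditions for gradient and Laplacian estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider critical points $u_\eps$ of the Ginzburg-Landau energy with potential $W(1-|u|^2)$ and unit-length Dirichlet data, which converge in energy to a continuous harmonic map. Ignat, Nguyen, Slastikov and Zarnescu bounded $\Delta u_\eps$ uniformly when $W$ is both convex and asymptotic to a power near $0$. We remove both hypotheses and find the exact class of potentials for this bound and for its consequences. If $\hW$ is the convex envelope of $W$, the Laplacian bound holds if and only if $W'=O(\hW')$ at $0^+$, and convergence in $C^1$ holds if and only if $W=o(\hW')$. We also characterize the uniform $C^{1,\beta}$ bound and the uniform gradient bound. With no such condition, convergence holds in $C^{0,1/2}$, and the exponent $1/2$ is optimal.
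\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout the paper, the integers $M,N\ge2$ and the exponent $\beta\in(0,1)$ are fixed. On a bounded $C^2$ domain $\Omega\subset\R^M$, the Ginzburg-Landau energy is
\[
\mcF_\eps[u]=\int_\Omega\Big[\frac12|\nabla u|^2+\frac1{2\eps^2}W(1-|u|^2)\Big]dx,\qquad u\in H^1(\Omega,\R^N).
\]
Our only standing assumption on the potential is
\begin{equation}\label{W}
W\in C^2((-\infty,1]),\qquad W\ge0,\qquad W(0)=0,\qquad W>0\text{ in }(0,1].
\end{equation}
Critical points with boundary value $u_{bd}\in C^{1,\beta}(\partial\Omega,\Ss^{N-1})$ satisfy
\begin{equation}\label{GL}
-\Delta u_\eps=\eps^{-2}W'(1-|u_\eps|^2)u_\eps\ \text{ in }\Omega,\qquad u_\eps=u_{bd}\ \text{ on }\partial\Omega.
\end{equation}
Let $I\subset(0,1]$ with $\inf I=0$. We call a family $(u_\eps)_{\eps\in I}\subset H^1\cap L^\infty$ \emph{admissible} if it solves \eqref{GL} for some such $\Omega$ and $u_{bd}$, and there is $u_0\in H^1\cap C^0(\bar\Omega,\Ss^{N-1})$ with
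\[
u_\eps\rightharpoonup u_0\text{ in }H^1\quad\text{and}\quad\mcF_\eps[u_\eps]\to\frac12\int_\Omega|\nabla u_0|^2\,dx\qquad\text{as }\eps\to0.
\]
The limit $u_0$ is then a stationary harmonic map \cite[Lemma A.2]{INSZ}. We call the family \emph{minimizing} if, in addition, $I=(0,1]$, each $u_\eps$ minimizes $\mcF_\eps$ for its boundary value, and $u_0$ is not constant. Every domain carries minimizing families (Lemma \ref{minfam}).

Uniform estimates of this kind go back to Bethuel, Brezis and H\'elein \cite{BBH} for the quadratic potential; see \cite{CLR,NZ} for other non-degenerate potentials. To our knowledge, the most general result for \eqref{GL} is due to Ignat, Nguyen, Slastikov and Zarnescu \cite[Theorem 1.3]{INSZ}. They prove that, for every admissible family, $\Delta u_\eps$ is bounded in $L^\infty$ and $u_\eps$ is bounded in $C^{1,\beta}(\bar\Omega)$, provided that both of the following hold:
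\begin{gather}
W'(t)\sim c_0\,t|t|^{q-1}\text{ as }t\to0,\text{ for some }c_0>0,\ q\ge1;\label{power}\\
W\text{ is convex near }0.\label{convex}
\end{gather}
Convexity gives them a Bochner inequality, and \eqref{power} gives a differential inequality for $W(1-|u_\eps|^2)$.

One would like to have the same conclusions under \eqref{W} alone. This turns out to be false, even for minimizers, and our main result says exactly when each conclusion is true. Let $\hW$ be the convex envelope of $W|_{[0,1]}$ and let $\hW'$ be its left derivative. For $c\ge0$ and $\eps>0$, let $\tau_c(\eps)$ be the largest minimum point in $[0,1]$ of
\[
J_{c,\eps}(t)=W(t)+c\eps\int_0^t\sqrt{W(s)}\,ds-\eps^2t .
\]
We write $[\,\cdot\,]_{\alpha;E}$ for the H\"older seminorm of exponent $\alpha$ on $E$, and omit $E$ when it is the whole domain.

\begin{theorem}\label{main}
Let $W$ satisfy \eqref{W}, and put $\gamma=\frac{2\beta}{1+\beta}$.
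\begin{enumerate}[(a)]
\item $\sup_\eps\|\Delta u_\eps\|_{\infty}<\infty$ for every admissible family if and only if
\begin{equation}\label{ca}
\ell:=\limsup_{t\to0^+}\frac{|W'(t)|}{\hW'(t)}<\infty .
\end{equation}
In that case $\limsup_{\eps\to0}\|\Delta u_\eps\|_\infty\le\ell\,\|\nabla u_0\|_\infty^2$.
\item Every admissible family is bounded in $C^{1,\beta}(\bar\Omega)$ if and only if
\begin{equation}\label{cb}
[W]_{\gamma;[0,t]}=O(\hW'(t))\quad\text{as }t\to0^+.
\end{equation}
\item Every admissible family converges in $C^1(\bar\Omega)$ if and only if
\begin{equation}\label{cc}
W(t)=o(\hW'(t))\quad\text{as }t\to0^+.
\end{equation}
\item $\sup_\eps\|\nabla u_\eps\|_\infty<\infty$ for every admissible family if and only if, for each $c>0$,
\begin{equation}\label{cd}
\max_{[0,\tau_c(\eps)]}W=O(\eps^2)\quad\text{as }\eps\to0 .
\end{equation}
\end{enumerate}
If \eqref{ca} or \eqref{cc} fails, then the corresponding conclusion fails for every minimizing family.
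\end{theorem}

\begin{remark}
Either one of \eqref{power} and \eqref{convex} implies \eqref{ca}, and hence all four conclusions. Under \eqref{convex} we have $\hW=W$ near $0^+$, so $\ell=1$; this includes flat potentials such as $e^{-1/|t|}$. Under \eqref{power} we have $W\ge ct^{q+1}$ on $[0,1]$, so $\hW'(t)\ge\hW(t)/t\ge ct^q$.

The four conditions are different. For $W(t)=t^6+|t|^q\sin^2(\log|t|)$ with $q>2$, the function $\hW'$ is comparable to $t^5$. Conditions \eqref{ca}, \eqref{cb} and \eqref{cc} then read $q\ge6$, $q\ge5+\gamma$ and $q>5$. Condition \eqref{cd} holds for every $q$, as follows from $J_{c,\eps}(\tau_c(\eps))\le0$.
\end{remark}

Our second result describes what survives for an arbitrary potential. It is also a step in the proof of Theorem \ref{main}.

\begin{theorem}\label{univ}
Let $W$ satisfy \eqref{W} and let $(u_\eps)$ be admissible. Then $u_\eps\to u_0$ in $C^{0,1/2}(\bar\Omega)$. For small $\eps$, the maps $u_\eps/|u_\eps|$ are bounded in $C^{1,\min\{\beta,1/2\}}(\bar\Omega)$, and they converge to $u_0$ in $C^1(\bar\Omega)$.

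There is a $C^\infty$ potential satisfying \eqref{W} for which every minimizing family is unbounded in $C^{0,\alpha}(\bar\Omega)$ for all $\alpha\in(1/2,1]$.
\end{theorem}

We now describe the proofs and their antecedents. From \cite{INSZ} we take the facts listed in \eqref{known}, which need only \eqref{W}. Bochner's inequality is replaced by a study of the scalar equation for $1-|u_\eps|$.

The convex envelope enters through a maximum principle. This is a quantitative form of the area condition of Dancer and Schmitt \cite{DS} and Cl\'ement and Sweers \cite{CS}; compare also \cite{LM} and \cite[Theorem 1.1]{INSZ}. The H\"older and Lipschitz bounds use doubling of variables \cite{IL}, in the form by which Andrews and Xiong \cite{AX} recover Modica's estimate \cite{Mo}. To absorb the forcing term in the Lipschitz bound, we treat the energy of the comparison profile as a third variable. Uniform Lipschitz bounds for rescalings of a fixed nonlinearity are known in free boundary theory, see \cite{BCN,NST}.

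The relation $\beta=\gamma/(2-\gamma)$ is the one found by Giaquinta and Giusti \cite{GG} for minimizers. We obtain it for all solutions by applying Simon's scaling method \cite{Si} to the stress-energy tensor. The necessity of \eqref{cb} requires solutions having a critical point at a prescribed level, and we construct these by continuation.

Section \ref{S2} contains the maximum principle and Section \ref{S3} the estimates for the modulus. The estimates of Theorem \ref{univ} are proved in Section \ref{S4}. Theorem \ref{main} is proved in Section \ref{S5}, except for the necessity of \eqref{cb}, which occupies Section \ref{S6}. The Appendix contains a linear estimate, the construction of minimizing families, and the example in Theorem \ref{univ}.

\section{Maximum principle}\label{S2}

Let $u$ solve \eqref{GL} with $\frac12\le|u|\le1$, and write $u=(1-v)n$ with $|n|=1$. Put
\[
T(s)=2s-s^2,\qquad F_\eps(s)=\frac{W(T(s))}{2\eps^2}.
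\]
Then $1-|u|^2=T(v)$, and $1\le T'\le2$ on $[0,\frac12]$. The components of \eqref{GL} parallel and orthogonal to $n$ are
\begin{gather}
\Delta v=F_\eps'(v)-(1-v)|\nabla n|^2,\label{eqv}\\
-\dv\big((1-v)^2\nabla n\big)=(1-v)^2|\nabla n|^2n.\label{eqn}
\end{gather}

In this section and the next we therefore study a function $v\in C^2(\Omega)\cap C^1(\bar\Omega)$ such that
\begin{equation}\label{scalar}
\begin{gathered}
\Delta v=F'(v)-g\text{ in }\Omega,\qquad v\ge0\text{ in }\Omega,\qquad v=0\text{ on }\partial\Omega,\\
0\le g\le A,\qquad m:=\max v\le A,\\
F\in C^2([0,m]),\qquad F(0)=F'(0)=0,\qquad F>0\text{ in }(0,m].
\end{gathered}
\end{equation}
We may assume $m>0$. In these two sections, constants $C$ depend only on $\Omega$ unless stated otherwise. In particular they do not depend on $F$.

\begin{proposition}\label{MP}
There is $c_\Omega>0$ such that, under \eqref{scalar} and with $\bar A=(\sqrt A+c_\Omega\sqrt{2m})^2$,
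\[
F(t)-F(s)+c_\Omega\int_s^t\sqrt{2F}\le\bar A(t-s)+\frac12\max_{\{v=t\}}|\nabla v|^2\qquad\text{for }0\le s\le t\le m.
\]
\end{proposition}

We shall often use the following consequence of the chain rule. If $p>0$ is $C^1$ and $\psi'=1/p$, then
\begin{equation}\label{chain}
p(v)\,\Delta[\psi(v)]=F'(v)-(pp')(v)-g\qquad\text{wherever }|\nabla[\psi(v)]|=1.
\end{equation}

\begin{proof}
Fix $z\notin\bar\Omega$ and put $r(x)=|x-z|$. Since $M\ge2$, the number $c_\Omega=\min_{\bar\Omega}\Delta r$ is positive. Let
\[
H(s)=F(s)+c_\Omega\int_0^s\sqrt{2F}-\bar As,
\]
and suppose that the assertion fails for some $t$. Let $s_0$ be the largest minimum point of $H$ in $[0,t]$, and put $p=\sqrt{2(H-H(s_0))}$. Then $|\nabla v|<p(t)$ on $\{v=t\}$, so $s_0<t$. Also $s_0>0$, because $H'(0)<0$. Hence $H$ is $C^2$ near $s_0$ and $H'(s_0)=0$, which gives $0<p(s)=O(s-s_0)$ on $(s_0,t]$. A primitive $\psi$ of $1/p$ therefore tends to $-\infty$ at $s_0$.

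It follows that $\Phi=\psi(\min\{v,t\})+r$ attains its maximum over the open set $\{v>s_0\}\Subset\Omega$. At a maximum point we cannot have $v>t$, since $\nabla r\ne0$. Nor can we have $v=t$, since $\Phi$ would then increase in the direction $\nabla r$ at a rate at least $1-|\nabla v|/p(t)>0$. So $v<t$ and $|\nabla[\psi(v)]|=1$ at that point.

Since $H(s_0)\le0$, we have $p^2\ge2F-2\bar Am$. Now \eqref{chain} yields the contradiction
\[
0\ge p\,\Delta\Phi\ge\bar A-A-c_\Omega(\sqrt{2F}-p)\ge\bar A-A-c_\Omega\sqrt{2\bar Am}=\sqrt{\bar AA}-A>0.\qedhere
\]
\end{proof}

Note that $\nabla v=0$ on $\{v=m\}$ and $\bar A\le CA$. Taking $s=0$, we obtain:

\begin{corollary}\label{cor}
Under \eqref{scalar},
\[
\int_0^m\sqrt{2F}\le CAm\qquad\text{and}\qquad2\max_{[0,m]}F\le\|\nabla v\|_\infty^2+CAm.
\]
\end{corollary}

\section{Estimates for the modulus}\label{S3}

This section is devoted to three estimates which require no bound on $F'$.

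\begin{proposition}\label{est}
Assume \eqref{scalar}, and let $\gamma=\frac{2\beta}{1+\beta}$. Then:
\begin{enumerate}[(i)]
\item $[v]_{1/2}^2\le CAm$;
\item $\|\nabla v\|_\infty^2\le6\max_{[0,m]}F+CAm$;
\item if $A+[F]_{\gamma;[0,m]}\le\Lambda$, then $\|v\|_{C^{1,\beta}(\bar\Omega)}\le C(\Omega,\beta,\Lambda)$.
\end{enumerate}
\end{proposition}

For $K>0$ put $\psi_K(s)=\int_0^s(2F+K)^{-1/2}$. We begin at the boundary.

\begin{lemma}\label{bdry}
There is $C_0=C_0(\Omega)>0$ such that $\psi_K(v)\le\dist(\cdot,\partial\Omega)$ in $\Omega$ for every $K\ge K_0:=C_0Am$.
\end{lemma}

\begin{proof}
Let $R$ be a uniform exterior ball radius for $\Omega$, and let $\kappa=(M-1)/R$. For a large constant $C_1$, define $p>0$ on $[0,m]$ by
\[
\tfrac12p(s)^2=F(s)+\kappa\int_s^m\sqrt{2F}+C_1A(2m-s).
\]
By Corollary \ref{cor}, $p^2\le2F+K_0$ with $K_0=(C+4C_1)Am\le(C+4C_1)A^2$. Thus $\psi(s):=\int_0^s1/p\ge\psi_K(s)$ for $K\ge K_0$.

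Let $B_R(z)$ be disjoint from $\Omega$. At an interior maximum of $\psi(v(x))-|x-z|$, identity \eqref{chain} would give
\[
0\ge C_1A-g+\kappa\sqrt{2F}-\kappa p\ge(C_1-1)A-\kappa\sqrt{K_0}.
\]
This is false if $C_1=C_1(\Omega)$ is large. So the maximum is attained on $\partial\Omega$, and $\psi(v(x))\le|x-z|-R$. For given $x$, choose the ball touching $\partial\Omega$ at a point nearest to $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{est}(i)]
Let $K\ge K_0$ and $\psi^+(t)=\int_0^t\big(2F(s)+K+4A(m-s)\big)^{-1/2}ds$. Then
\[
0\le\psi_K-\psi^+\le Am^2K^{-3/2}.
\]
Suppose that $\psi^+(v(x))-\psi_K(v(y))-|x-y|$ has a positive maximum on $\bar\Omega\times\bar\Omega$. At a maximum point, $x\ne y$ and $v(x)>0$. Also $y\notin\partial\Omega$, by Lemma \ref{bdry}. So both points are interior, and the gradients of $\psi^+(v)$ at $x$ and of $\psi_K(v)$ at $y$ have length one. Translating $x$ and $y$ together gives $\Delta[\psi^+(v)](x)\le\Delta[\psi_K(v)](y)$. By \eqref{chain}, the left side has the sign of $2A-g(x)>0$ and the right side has the sign of $-g(y)\le0$. This contradiction proves that
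\[
\psi_K(v(x))-\psi_K(v(y))\le|x-y|+Am^2K^{-3/2}\qquad\text{for all }x,y\in\bar\Omega.
\]

Let $d=|x-y|$ and $h=v(x)-v(y)>0$, and take $K=K_0\operatorname{diam}(\Omega)/d$. As $m\le A$, the right side above is at most $Cd$. The Cauchy-Schwarz inequality and Corollary \ref{cor} give
\[
h^2\le Cd\int_{v(y)}^{v(x)}\sqrt{2F+K}\le Cd\,(Am+h\sqrt K).
\]
Hence $h^2\le C(Amd+Kd^2)\le CAmd$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{est}(ii)]
Put $L=2\max F+K_0+17Am$, $\sigma=L^{5/2}/m$ and $w(x,K)=\psi_K(v(x))$. We claim that
\[
\Phi(x,y,K)=w(x,K)-w(y,K)-|x-y|-\frac{(K-2L)^2}{2\sigma}\le0\quad\text{on }\bar\Omega\times\bar\Omega\times[L,3L].
\]
Taking $K=2L$ then gives $|\nabla v|^2\le2F(v)+2L$, which implies (ii).

Suppose that $\Phi$ has a positive maximum at $(x,y,K)$. Then $v(x)>v(y)$, and $x,y\in\Omega$ by Lemma \ref{bdry}. Note that $L\le2F+K\le4L$. The derivative
\[
\partial_K\Phi=\frac{2L-K}\sigma-\frac12\int_{v(y)}^{v(x)}(2F+K)^{-3/2}
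\]
is positive at $K=L$ and negative at $K=3L$. So the maximum is interior in $K$ as well.

Let $e=(x-y)/|x-y|$. Then $\nabla w=e$ at both $x$ and $y$. Consequently, at both points,
\[
w_{eK}=-\frac1{2(2F(v)+K)}\le-\frac1{8L}.
\]
Moreover $w_{KK}(x,K)\ge w_{KK}(y,K)$, because $v(x)>v(y)$. The second derivative of $\Phi$ in the direction $(e,-e,-\theta)$, with $\theta>0$, therefore gives
\[
w_{ee}(x,K)-w_{ee}(y,K)+\frac\theta{2L}-\frac{\theta^2}\sigma\le0.
\]
The directions $(\xi,\xi,0)$ with $\xi\perp e$ give $w_{\xi\xi}(x,K)\le w_{\xi\xi}(y,K)$. Choose $\theta=\sigma/(4L)$, sum over an orthonormal basis, and use \eqref{chain}:
\[
\frac{\sqrt L}{16m}=\frac\sigma{16L^2}\le\Delta w(y,K)-\Delta w(x,K)\le\frac A{\sqrt L}.
\]
This contradicts $L\ge17Am$.
\end{proof}

For (iii) we use the stress-energy tensor. For a unit vector $e$, let $Q_e(\xi)=(\xi\cdot e)\xi-\frac12|\xi|^2e$. For $w\in H^2_{\rm loc}$ and $\lambda\in\R$ one has
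\begin{equation}\label{Q}
\dv Q_e(\nabla w)=\partial_ew\,\Delta w,\qquad Q_e(\lambda e+\xi)=Q_e(\lambda e)+\lambda\xi+Q_e(\xi).
\end{equation}

\begin{lemma}\label{stat}
If $w$ is $C^1$ in an open set and $\dv Q_e(\nabla w)=0$ in distributions for every $e$, then $w$ is harmonic.
\end{lemma}

\begin{proof}
Suppose that $\nabla w(z)=\lambda e$ with $\lambda>0$. By \eqref{Q}, $DQ_e(\lambda e)=\lambda\,\mathrm{Id}$. Near $z$, the difference quotients of $w$ thus solve uniformly elliptic equations in divergence form, and Caccioppoli's inequality gives $w\in H^2$ there. By \eqref{Q}, $w$ is harmonic in $\{\nabla w\ne0\}$.

The continuous functions $(\partial_iw)^\pm$ are harmonic where they are positive. They are therefore subharmonic, and so belong to $H^1_{\rm loc}$. Hence $w\in H^2_{\rm loc}$. Since $\nabla^2w=0$ a.e.\ in $\{\nabla w=0\}$, we get $\Delta w=0$ a.e.
\end{proof}

\begin{proof}[Proof of Proposition \ref{est}(iii)]
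By (ii), $\|v\|_{C^1}\le C(\Omega,\beta,\Lambda)$, and $[\nabla v]_\beta$ is finite by Lemma \ref{lin}. Suppose that $L_k=[\nabla v_k]_\beta\to\infty$ for some sequence $(v_k,F_k,g_k)$ satisfying the hypotheses.

\medskip\noindent\emph{Step 1: Rescaling.}
Choose $x_k\neq y_k$ such that $|\nabla v_k(x_k)-\nabla v_k(y_k)|\ge\delta_k/2$, where $r_k=|x_k-y_k|$ and $\delta_k=L_kr_k^\beta$. Then $\delta_k$ is bounded, $r_k\to0$ and $r_k/\delta_k\to0$. On $\Omega_k=(\Omega-x_k)/r_k$, write
\[
w_k(z)=\frac{v_k(x_k+r_kz)-v_k(x_k)}{r_k\delta_k}=\xi_k\cdot z+h_k(z),\qquad\xi_k=\nabla w_k(0).
\]
We have $h_k(0)=0$, $\nabla h_k(0)=0$ and $[\nabla h_k]_\beta=1$, and $|\nabla h_k|\ge\frac12$ at a point of the unit sphere. Along a subsequence, $\Omega_k$ converges to a set $\Omega_\infty$ which is $\R^M$ or a half-space, and $h_k\to h$ locally in $C^1$ up to the boundary. The limit satisfies $[\nabla h]_\beta\le1$ and is not affine.

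\medskip\noindent\emph{Step 2: The limit is harmonic.}
Put $f_k(z)=\delta_k^{-2}[F_k(v_k(x_k+r_kz))-F_k(v_k(x_k))]$. Since $\gamma=\beta(2-\gamma)$, we have $|f_k|\le\Lambda L_k^{\gamma-2}|w_k|^\gamma$. By \eqref{Q},
\[
\dv Q_e(\nabla w_k)=\partial_ef_k-\frac{r_k}{\delta_k}g_k(x_k+r_k\cdot)\,\partial_ew_k=o(1+|\xi_k|)
\]
in distributions on $\Omega_\infty$, uniformly in $e$. If $\xi_k$ has a bounded subsequence, Lemma \ref{stat} shows that $h$ is harmonic. Otherwise take $e=\xi_k/|\xi_k|$, use the second identity in \eqref{Q}, and divide by $|\xi_k|$. In the limit we again find $\Delta h=0$.

\medskip\noindent\emph{Step 3: Conclusion.}
Suppose that $\Omega_\infty$ is a half-space. Let $e_k$ be a unit tangent vector to $\partial\Omega$ at the point nearest to $x_k$. On the $C^2$ hypersurface $\partial\Omega$, the field $\nabla v_k$ is normal and uniformly bounded. Hence $\partial_{e_k}w_k=O(r_k/\delta_k)\to0$ on bounded parts of $\partial\Omega_k$. The tangential derivatives of $h$ are therefore constant on $\partial\Omega_\infty$, so we can subtract an affine function from $h$ and reflect it oddly.

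In both cases we obtain an entire harmonic function of growth $O(|z|^{1+\beta})$ which is not affine. This contradicts Liouville's theorem.
\end{proof}

\section{Uniform H\"older estimate}\label{S4}

Here we prove the estimates in Theorem \ref{univ}. Let $(u_\eps)$ be admissible. The following facts are established, under \eqref{W} alone, in \cite[Theorem 1.1, Remark 2.8, Lemmas 4.4 and 4.5]{INSZ}:
\begin{equation}\label{known}
\begin{gathered}
u_\eps\in C^2(\Omega)\cap C^{1,\beta}(\bar\Omega),\qquad|u_\eps|\le1,\qquad|u_\eps|\to1\text{ uniformly in }\bar\Omega,\\
\sup_{x\in\bar\Omega}r^{2-M}\int_{\Omega\cap B_r(x)}|\nabla u_\eps|^2\to0\quad\text{as }(r,\eps)\to(0,0).
\end{gathered}
\end{equation}
For $\eps$ bounded away from $0$, all our bounds on $u_\eps$ follow from $|u_\eps|\le1$ and Lemma \ref{lin}. So from now on $\eps$ is small, and we write $u_\eps=(1-v_\eps)n_\eps$ as in Section \ref{S2}. Then $m_\eps=\max v_\eps\to0$. Constants may now depend on the family, but not on $\eps$.

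\begin{lemma}\label{holder}
We have $\limsup_{\eps\to0}[n_\eps]_{3/4}<\infty$.
\end{lemma}

\begin{proof}
Suppose that $L_k=[n_k]_{3/4}\to\infty$, where $n_k=n_{\eps_k}$ and $\eps_k\to0$. Choose $x_k\ne y_k$ with $|n_k(x_k)-n_k(y_k)|\ge\delta_k/2$, where $r_k=|x_k-y_k|$ and $\delta_k=L_kr_k^{3/4}$. Then $\delta_k\le4$, $r_k\to0$ and $r_k/\delta_k\to0$. Put
\[
w_k(z)=\delta_k^{-1}\big(n_k(x_k+r_kz)-n_k(x_k)\big).
\]
Along a subsequence, $\delta_k$ converges and $w_k$ converges locally uniformly to a non-constant map $w$ with $[w]_{3/4}\le1$. Its domain $\Omega_\infty$ is $\R^M$ or a half-space. In the second case $w$ is constant on $\partial\Omega_\infty$, because $u_{bd}$ is Lipschitz and $r_k/\delta_k\to0$.

If $\lim\delta_k>0$, then \eqref{known} gives $\nabla w_k\to0$ in $L^2_{\rm loc}$, which is a contradiction. So $\delta_k\to0$. By \eqref{eqn}, $|\dv(a_k\nabla w_k)|\le\delta_k|\nabla w_k|^2$, where $a_k\to1$ uniformly. Testing with $\chi^2w_k$, for $\chi\in C_c^\infty(\Omega_\infty)$, bounds $w_k$ in $H^1_{\rm loc}(\Omega_\infty)$. Hence $w$ is harmonic. By Liouville's theorem, after a reflection if necessary, $w$ is constant. This is again a contradiction.
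\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Let $A=1+\|\nabla n_\eps\|_\infty^2$, $r=1/A$ and $\alpha=\min\{\beta,\frac12\}$. By \eqref{eqv} and Proposition \ref{est}(i), $[v_\eps]_{1/2}^2\le CAm_\eps$. The coefficient $a=(1-v_\eps)^2$ in \eqref{eqn} therefore satisfies $r^{1/2}[a]_{1/2}\le C$. As $a$ is bounded, also $r^\alpha[a]_\alpha\le C$. Lemmas \ref{lin} and \ref{holder} give
\[
\|\nabla n_\eps\|_\infty+r^\alpha[\nabla n_\eps]_\alpha\le C(r^{-1/4}+rA+1)\le CA^{1/4}.
\]
It follows that $A$ is bounded. Thus $n_\eps$ is bounded in $C^{1,\alpha}$ and converges to $u_0$ in $C^1$. Moreover $[v_\eps]_{1/2}^2\le Cm_\eps\to0$, so $u_\eps\to u_0$ in $C^{0,1/2}$. The last assertion of the theorem is proved in Appendix \ref{half}.
\end{proof}

\section{Uniform gradient and Laplacian estimates}\label{S5}

Since $\Omega$ is connected, the range of $1-|u_\eps|^2$ is the interval $[0,t_\eps]$, where $t_\eps=T(m_\eps)$. The key point of this section is a two-sided estimate for $t_\eps$.

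\begin{proposition}\label{range}
Let $(u_\eps)$ be admissible.
\begin{enumerate}[(i)]
\item If $b>\|\nabla u_0\|_\infty$, then for small $\eps$ we have $t_\eps\le\tau_{c_\Omega/b}(b\eps)$, and $\hW'\le b^2\eps^2$ on $(0,t_\eps]$.
\item Suppose that the $u_\eps$ are minimizers, and that $|\nabla u_0|\ge2b>0$ in a ball of radius $2R$ contained in $\Omega$. Then $t_\eps\ge\tau_{2M/(bR)}(b\eps)$ for small $\eps$.
\end{enumerate}
\end{proposition}

We first collect some elementary facts.

\begin{lemma}\label{tau}
Let $t\in(0,1]$, $c\ge0$ and $\eps>0$.
\begin{enumerate}[(i)]
\item If $t$ minimizes $J_{c,\eps}$ on $[0,t]$, then $t\le\tau_c(\eps)$. In particular $\tau_c(\eps)\le\tau_0(\eps)$.
\item $t\le\tau_0(\eps)$ if and only if $\hW'(t)\le\eps^2$.
\item $\hW'(t)>0$, $\hW'(0^+)=0$ and $\tau_0(0^+)=0$. For small $\eps$, $W'(\tau_0(\eps))=\eps^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $t>\tau_c(\eps)$, then $t$ would be a larger global minimum point. For the second claim, note that $\tau_c(\eps)$ minimizes $J_{0,\eps}$ on $[0,\tau_c(\eps)]$.

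(ii) The convex function $\hW(s)-\eps^2s$ is the convex envelope of $J_{0,\eps}$, so it has the same largest minimum point.

(iii) The affine function $s\mapsto(s-t/2)\min_{[t/2,1]}W$ lies below $W$. Hence $0<\hW(t)/t\le\hW'(t)$, and (ii) gives $\tau_0(0^+)=0$. For $t\le\frac12$ we have $\hW'(t)\le W(2t)/t$, which tends to $0$ since $W'(0)=0$. Finally $J_{0,\eps}'(0)<0$, so $\tau_0(\eps)$ is an interior point for small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{range}]
We omit the index $\eps$ from $u,v,n,m$ and $F$.

(i) Fix $A$ with $\|\nabla u_0\|_\infty^2<A<b^2$. By Theorem \ref{univ}, for small $\eps$ the hypotheses \eqref{scalar} hold and $\bar A\le(1-m)b^2$. Apply Proposition \ref{MP} at the level $m$ and multiply by $2\eps^2$. Since $2(1-m)\le T'\le2$ on $[0,m]$, a change of variables gives
\[
W(t_\eps)-W(t)+c_\Omega\eps\int_t^{t_\eps}\sqrt W\le b^2\eps^2(t_\eps-t)\qquad\text{for }0\le t\le t_\eps.
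\]
Both assertions now follow from Lemma \ref{tau}.

(ii) Let the ball be centered at the origin, and put $\kappa=M/R$. Define $\mu\in[0,1]$ by $T(\mu)=\tau_{2\kappa/b}(b\eps)$, so that $\mu\to0$. The definition of $\tau_{2\kappa/b}$ and the bounds $1\le T'\le2$ give
\[
F(\mu)-F(s)+\kappa\int_s^\mu\sqrt{2F}\le b^2(\mu-s)\qquad\text{for }0\le s\le\mu.
\]
We can therefore define $p\ge0$ on $[0,\mu]$ by
\begin{equation}\label{pdef}
\tfrac12p(s)^2=F(s)-F(\mu)-\kappa\int_s^\mu\sqrt{2F}+2b^2(\mu-s).
\end{equation}
It satisfies $p(\mu)=0$ and $b\sqrt{2(\mu-s)}\le p(s)\le\sqrt{2F(s)}+2b\sqrt\mu$.

Let $G$ be the radial function which equals $\mu$ in $B_R$, is given by $\int_G^\mu1/p=|x|-R$ until it reaches $0$, and vanishes afterwards. It is Lipschitz, with compact support in $B_{2R}$ for small $\eps$. Set
\[
U=\{G>v\},\quad X=\frac x{\max\{|x|,R\}},\quad P(s)=\int_0^sp,\quad\zeta=P(G)-P(\min\{v,G\}).
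\]
Then $|X|\le1$, $\dv X\le\kappa$ and $\zeta\ge0$. In $U$ we have $\frac12|\nabla v|^2+\frac12p(v)^2\ge-X\cdot\nabla[P(v)]$, with equality when $v$ is replaced by $G$. Hence
\begin{align*}
\frac12\int_U\big[|\nabla G|^2+p(G)^2-|\nabla v|^2-p(v)^2\big]&\le-\int_\Omega X\cdot\nabla\zeta\le\kappa\int_U\zeta\\
&\le\kappa\int_U\Big[\int_v^G\sqrt{2F}+2b\sqrt\mu\,(G-v)\Big].
\end{align*}
The energy density of $u$ is $\frac12|\nabla v|^2+F(v)+\frac12(1-v)^2|\nabla n|^2$. For the competitor $\tilde u=(1-\max\{v,G\})n$, the last inequality and \eqref{pdef} give
\[
0\le\mcF_\eps[\tilde u]-\mcF_\eps[u]\le\int_U\big[2\kappa b\sqrt\mu+2b^2-(1-\mu)|\nabla n|^2\big](G-v).
\]
By Theorem \ref{univ} the bracket is at most $-2b^2+o(1)$. So the open set $U$ is empty, and $m\ge\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for the necessity of \eqref{cb}]
By Theorem \ref{univ}, the functions $v_\eps$ satisfy \eqref{scalar} with a fixed $A$, and $n_\eps\to u_0$ in $C^1$. So $u_\eps$ is bounded in $C^1$ exactly when $v_\eps$ is, and $u_\eps\to u_0$ in $C^1$ exactly when $v_\eps\to0$ in $C^1$. Corollary \ref{cor} and Proposition \ref{est}(ii) give
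\begin{equation}\label{two}
\eps^{-2}\max_{[0,t_\eps]}W-o(1)\le\|\nabla v_\eps\|_\infty^2\le3\eps^{-2}\max_{[0,t_\eps]}W+o(1).
\end{equation}

\medskip\noindent\emph{Step 1: Sufficiency.}
Apply Proposition \ref{range}(i) with any $b>\|\nabla u_0\|_\infty$. Under \eqref{ca}, equation \eqref{GL} gives $|\Delta u_\eps|\le(\ell+o(1))b^2$. This proves the bounds in (a). Under \eqref{cc} or \eqref{cd}, $\max_{[0,t_\eps]}W$ is $o(\eps^2)$ or $O(\eps^2)$ respectively, and \eqref{two} gives the conclusions of (c) and (d).

Under \eqref{cb}, $[F_\eps]_{\gamma;[0,m_\eps]}$ is bounded. By Proposition \ref{est}(iii), $v_\eps$ is bounded in $C^{1,\beta}$. Then \eqref{eqn} bounds $\Delta n_\eps$ in $L^\infty$, and Lemma \ref{lin} bounds $n_\eps$ in $C^{1,\beta}$. This gives the conclusion of (b).

\medskip\noindent\emph{Step 2: Necessity of \eqref{ca} and \eqref{cc}.}
Consider any minimizing family. By Proposition \ref{range}(ii), there are $b,c>0$ such that $t_\eps\ge\tau_c(b\eps)$ for small $\eps$. Fix $\theta>0$ with $\theta+cb\sqrt\theta\le b^2$. For small $t>0$, define $\delta$, $\tau$ and $\eps$ by
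\[
\delta^2=\hW'(t),\qquad\tau=\tau_0(\delta),\qquad\theta\eps^2=\delta^2+\max_{[0,\tau]}W.
\]
All three tend to $0$ with $t$. For $0\le s\le\tau$ we have
\[
W(\tau)-W(s)+cb\eps\int_s^\tau\sqrt W\le(\theta+cb\sqrt\theta)\eps^2(\tau-s)\le b^2\eps^2(\tau-s).
\]
By Lemma \ref{tau}, $t\le\tau\le\tau_c(b\eps)\le t_\eps$.

If $\Delta u_\eps$ is bounded, then \eqref{GL} yields
\[
\max_{[0,\tau]}|W'|\le C\eps^2\le C\theta^{-1}\Big(\delta^2+\tau\max_{[0,\tau]}|W'|\Big).
\]
For small $t$ the last term can be absorbed, and we get $|W'(t)|\le C\hW'(t)$.

If $u_\eps$ converges in $C^1$, then \eqref{two} gives $\max_{[0,\tau]}W=o(\eps^2)=o(\delta^2+\max_{[0,\tau]}W)$. Hence $W(t)=o(\hW'(t))$.

\medskip\noindent\emph{Step 3: Necessity of \eqref{cd}.}
Given $c>0$, let $b=2M/c$ and $\Omega=B_2$. Lemma \ref{minfam} provides an $\R^2$-valued minimizing family with limit $e^{2ibx_1}$. Through the inclusion $\R^2\subset\R^N$ it is also an admissible family in $\R^N$. Proposition \ref{range}(ii), with $R=1$, gives $t_\eps\ge\tau_c(b\eps)$. If $\nabla u_\eps$ is bounded, \eqref{two} implies \eqref{cd}.
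\end{proof}

\section{Necessity of the H\"older condition}\label{S6}

It remains to show that the $C^{1,\beta}$ bound forces \eqref{cb}. We use the data
\[
\Omega=B_5,\qquad\varphi_0=\sin x_1\cosh x_2,\qquad u_0=e^{i\varphi_0}\in\R^2\subset\R^N.
\]
The function $\varphi_0$ is harmonic and odd under $x\mapsto-x$, and $|\nabla\varphi_0|^2=\cos^2x_1+\sinh^2x_2$. For small $\delta>0$, define $\mu_1<\mu_2$ in $(0,\frac12)$ by $T(\mu_1)=\tau_0(\delta/2)$ and $T(\mu_2)=\tau_0(\delta)$.

\begin{proposition}\label{cont}
Assume \eqref{cc}. For small $\delta$ there is a connected set $\mathcal C_\delta\subset[\delta/7,3\delta]\times C^1(\bar\Omega)$ with the following properties.
\begin{enumerate}[(i)]
\item For each $(\eps,v)\in\mathcal C_\delta$, the function $v$ is even, and $v=1-|u|$ for a solution $u$ of \eqref{GL} with boundary value $u_0$.
\item As $\delta\to0$, we have $u\to u_0$ in $C^1$ and $\mcF_\eps[u]\to\frac12\int_\Omega|\nabla u_0|^2$, uniformly on $\mathcal C_\delta$.
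\item One element of $\mathcal C_\delta$ has $v\le\mu_1$ in $B_{1/4}$, and another has $v\ge\mu_2$ in $B_{1/4}$.
\end{enumerate}
\end{proposition}

Both the construction and its application rely on radial barriers.

\begin{lemma}\label{barrier}
Let $F\in C^2$, $s_0\ne s_1$, $\sigma=\operatorname{sign}(s_1-s_0)$, $k\in\R$ and $\eta,R>0$. Suppose that
\[
\tfrac12p(s)^2:=F(s)-F(s_0)-k(s-s_0)\ge\eta|s-s_0|\quad\text{for $s$ between $s_0$ and $s_1$},
\]
where $p\ge0$. Then there are $R'\le R+\sqrt{2|s_1-s_0|/\eta}$ and a radially monotone Lipschitz function $G$, equal to $s_0$ in $B_R$ and to $s_1$ outside $B_{R'}$, such that $G\in C^{1,1}(\bar B_{R'})$ and
\[
\sigma\big(\Delta G-F'(G)+k\big)\le\frac{M-1}R\max p\qquad\text{a.e.\ in }B_{R'}.
\]
The singular part of $\sigma\Delta G$ in $\R^M$ is non-positive.
\end{lemma}

\begin{proof}
In the annulus, define $G$ by $\sigma\int_{s_0}^G1/p=|x|-R$. Then $G_r=\sigma p(G)$ and $G_{rr}=F'(G)-k$, which gives the inequality there. In $B_R$ it follows from $\sigma(F'(s_0)-k)\ge\eta$. Finally, $\sigma G_r$ is continuous at $R$ and jumps down at $R'$.
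\end{proof}

\begin{proof}[Proof of Proposition \ref{cont}]
Put $g_+=|\nabla\varphi_0|^2+\frac14$ and $g_-=(|\nabla\varphi_0|^2-\frac14)^+$. Then
\begin{equation}\label{gpm}
g_+\le2\ \text{ if }|x_2|\le\tfrac12,\qquad g_-\ge\tfrac12\ \text{ if }|x_1|\le\tfrac12,\qquad g_-\ge144\ \text{ if }|x_2|\ge\tfrac72.
\end{equation}
We let $a=\delta^2/\eps^2$ range over $[\frac16,48]$ and write $F=F_\eps$. Fix $K>1$ with $K^2\ge12\max_{\bar\Omega}g_+$, and define $\mu_3\in(\mu_2,\frac12)$ by $T(\mu_3)=\tau_0(K\delta)$. By Lemma \ref{tau} and \eqref{cc}, as $\delta\to0$,
\begin{equation}\label{small}
\mu_3=o(1),\qquad\max_{[0,\mu_3]}F=o(1),\qquad F'(\mu_3)=(1-\mu_3)K^2a\ge\max_{\bar\Omega}g_+ .
\end{equation}

\medskip\noindent\emph{Step 1: Two barriers.}
The definition of $\mu_2$ gives $F(\mu_2)-F(s)\le a(\mu_2-s)$ on $[0,\mu_2]$. Apply Lemma \ref{barrier} with $(s_0,s_1,k,\eta,R)=(\mu_2,0,2a,a,\frac14)$, and call the result $G_-$. By \eqref{small}, $\max p=o(1)$ and $R'<\frac12$. For small $\delta$ we obtain, in distributions,
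\[
\Delta G_-\ge F'(G_-)-3a\mathbf 1_{B_{1/2}}.
\]

The definition of $\mu_1$ gives $F(s)-F(\mu_1)\ge\frac a8(s-\mu_1)$ on $[\mu_1,\mu_3]$. For $a=48$, apply Lemma \ref{barrier} with $(s_0,s_1,k,\eta,R)=(\mu_1,\mu_3,3,3,\frac14)$, and call the result $G_+$. For small $\delta$ it satisfies $\Delta G_+\le F'(G_+)-2$ in a ball of radius less than $\frac12$, and it equals $\mu_3$ outside that ball.

\medskip\noindent\emph{Step 2: A path of sub- and supersolutions.}
Let
\[
\underline v=\max_\pm G_-(\cdot\pm y_2e_2),\qquad\bar v=\min_\pm G_+(\cdot\pm y_1e_1).
\]
Starting from $(y_1,a,y_2)=(0,48,4)$, we move the parameters in three stages.
\begin{enumerate}[1.]
\item Increase $y_1$ to $6$. Then $\bar v\equiv\mu_3$ in $\Omega$, and we keep this $\bar v$ from now on.
\item Decrease $a$ to $\frac16$.
\item Decrease $y_2$ to $0$.
\end{enumerate}
Parametrize this path by $\lambda\in[0,1]$. The functions $\underline v$ and $\bar v$ are even and uniformly Lipschitz, and they depend continuously on $\lambda$ in the uniform norm. We have $0\le\underline v\le\bar v\le\mu_3$, because in the first stage the translates of $G_+$ equal $\mu_3$ on the support of $\underline v$. Also $\underline v=0$ on $\partial\Omega$.

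A maximum of weak subsolutions is a weak subsolution, and a minimum of weak supersolutions is a weak supersolution. Hence Step 1, \eqref{gpm} and \eqref{small} give, along the whole path,
\begin{equation}\label{subsup}
\Delta\underline v\ge F'(\underline v)-g_-,\qquad\Delta\bar v\le F'(\bar v)-g_+\qquad\text{in }\Omega.
\end{equation}
In $B_{1/4}$ we have $\bar v=\mu_1$ when $\lambda=0$, and $\underline v=\mu_2$ when $\lambda=1$.

\medskip\noindent\emph{Step 3: Continuation.}
Let $Y$ be the space of even functions in $C^1(\bar\Omega)$. Given $(\lambda,v)\in[0,1]\times Y$, let $\hat v$ be the truncation of $v$ between $\underline v$ and $\bar v$. Let $\varphi$ solve
\[
\dv((1-\hat v)^2\nabla\varphi)=0\text{ in }\Omega,\qquad\varphi=\varphi_0\text{ on }\partial\Omega.
\]
By uniqueness, $\varphi$ is odd. Let $g$ be the truncation of $(1-\hat v)|\nabla\varphi|^2$ between $g_-$ and $g_+$. Define $S(\lambda,v)\in Y$ as the solution $w\in H_0^1$ of $\Delta w=F'(\hat v)-g$.

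By Lemma \ref{lin} and uniqueness, $S:[0,1]\times Y\to Y$ is continuous and has relatively compact range. The Leray-Schauder continuation theorem \cite{LS} states that, for such a map on a Banach space, the set $\{S(\lambda,v)=v\}$ contains a connected subset meeting both $\{\lambda=0\}$ and $\{\lambda=1\}$. Let $\mathcal C_\delta$ be its image under $(\lambda,v)\mapsto(\eps,v)$.

Let $v=S(\lambda,v)$. Testing its equation and \eqref{subsup} with $(v-\bar v)^+$ and $(\underline v-v)^+$ gives $\underline v\le v\le\bar v$. So $\hat v=v$, and (iii) holds. As $g$ is H\"older continuous, $v$ satisfies \eqref{scalar} with $A=\max g_+$. By Proposition \ref{est}(ii) and \eqref{small}, $\|v\|_{C^1}=o(1)$. Lemma \ref{lin} and compactness then give $\|\varphi-\varphi_0\|_{C^1}=o(1)$. For small $\delta$ the second truncation is thus inactive, that is, $g=(1-v)|\nabla\varphi|^2$. Therefore $u=(1-v)e^{i\varphi}$ solves \eqref{GL}. This proves (i), and (ii) follows from these estimates and \eqref{small}.
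\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that every admissible family is bounded in $C^{1,\beta}$. Then every admissible family converges in $C^1$, so \eqref{cc} holds and Proposition \ref{cont} applies. There is $C_*$ such that, for all small $\delta$ and all $(\eps,v)\in\mathcal C_\delta$,
\[
[\nabla v]_\beta\le C_*,\qquad|\Delta v-F_\eps'(v)|\le C_*,\qquad\nabla v(0)=0.
\]
Indeed, if the first bound failed along a sequence $\delta\to0$, a subsequence of the solutions would be an admissible family unbounded in $C^{1,\beta}$. The second bound follows from \eqref{eqv}, and the identity holds because $v$ is even.

We claim that $\Lambda=[F_\delta]_{\gamma;[\mu_1,\mu_2]}$ is bounded independently of $\delta$. As $F_\delta\in C^1$ and $\gamma<1$, this seminorm is attained at two points $s_-<s_+$. Put $d=s_+-s_-$ and $h=\Lambda d^\gamma$. We treat the case $F_\delta(s_+)-F_\delta(s_-)=h$. In the other case the same argument applies to $-v$ and $F_\eps(-s)$, with the two elements in Proposition \ref{cont}(iii) exchanged.

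Let $s_0$ minimize $F_\delta(s)-hs/(2d)$ on $[s_-,s_+]$. Then $F_\delta(s_+)-F_\delta(s_0)\ge h/2$, and the definition of $\Lambda$ gives $s_+-s_0\ge2^{-1/\gamma}d$. Apply Lemma \ref{barrier} to $F_\delta$ with
\[
s_1=s_+,\qquad k=\eta=\frac h{4d},\qquad R=\frac{12Md}{\sqrt h}.
\]
Since $p\le\sqrt{2h}$ and $d\le1$, we get $R'\le C\Lambda^{-1/2}d^{1/(1+\beta)}$ and
\[
\Delta G\le F_\delta'(G)-\frac h{8d}\le F_\delta'(G)-\frac\Lambda8\quad\text{in }B_{R'}.
\]
For $\eps\in[\delta/7,3\delta]$, put $G_\eps(x)=G(\delta x/\eps)$ and $D_\eps=B_{\eps R'/\delta}$. Then $\Delta G_\eps\le F_\eps'(G_\eps)-\Lambda/72$ in $D_\eps$.

Suppose that $\Lambda$ exceeds a large constant depending only on $M$, $\beta$ and $C_*$. Then $\Lambda>72C_*$ and $D_\eps\subset B_{1/4}$, and every $(\eps,v)\in\mathcal C_\delta$ satisfies
\begin{equation}\label{flat}
|v-v(0)|\le C_*(3R')^{1+\beta}<s_+-s_0\quad\text{in }\bar D_\eps.
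\end{equation}
The function $(\eps,v)\mapsto\max_{\bar D_\eps}(v-G_\eps)$ is continuous on the connected set $\mathcal C_\delta$. By Proposition \ref{cont}(iii) it takes a non-positive value and a positive value, so it vanishes at some $(\eps,v)$. For this pair $v(0)\le s_0$, and \eqref{flat} gives $v<G_\eps$ on $\partial D_\eps$. Thus $v-G_\eps$ attains its maximum $0$ inside $D_\eps$. Near a maximum point,
\[
\Delta(v-G_\eps)\ge F_\eps'(v)-F_\eps'(G_\eps)+\Lambda/72-C_*>0\quad\text{a.e.}
\]
This contradicts the strong maximum principle, and the claim follows.

We have shown that $[W]_{\gamma;[\tau_0(\delta/2),\tau_0(\delta)]}\le C\delta^2$ for all small $\delta$. Summing over $2^{-j}\delta$, $j\ge0$, gives $[W]_{\gamma;[0,\tau_0(\delta)]}\le C\delta^2$. Taking $\delta^2=\hW'(t)$ and using Lemma \ref{tau}(ii), we obtain \eqref{cb}.
\end{proof}

\appendix
\section{Appendix}

\subsection{An elliptic estimate}

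The next lemma is the standard $C^{1,\alpha}$ estimate \cite[Theorem 8.32 and Corollary 8.36]{GT}, applied on balls of radius comparable to $r$ after rescaling.

\begin{lemma}\label{lin}
Let $\alpha\in(0,1)$, $r\in(0,1]$, $\frac14\le a\le1$ and $r^\alpha[a]_\alpha\le\Lambda$. Suppose that $w\in H^1(\Omega)$ solves $\dv(a\nabla w)=f\in L^\infty(\Omega)$ and has trace $w_{bd}\in C^{1,\alpha}(\partial\Omega)$. Then $w\in C^{1,\alpha}(\bar\Omega)$ and, with $C=C(\Omega,\alpha,\Lambda)$,
\[
\|\nabla w\|_\infty+r^\alpha[\nabla w]_\alpha\le C\Big(\frac1r\sup_{|x-y|\le r}|w(x)-w(y)|+r\|f\|_\infty+\|w_{bd}\|_{C^{1,\alpha}}\Big).
\]
\end{lemma}

\subsection{Existence of minimizing families}

\begin{lemma}\label{minfam}
Let $k>0$ and $u_0=e^{ikx_1}\in\R^2\subset\R^N$. Suppose either that $k^2$ is less than the first Dirichlet eigenvalue of $\Omega$, or that $N=2$ and $\Omega$ is a ball. Then there is a minimizing family with limit $u_0$.
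\end{lemma}

\begin{proof}
Replacing $u$ by $u/\max\{1,|u|\}$ does not increase $\mcF_\eps$. So there are minimizers $u_\eps$ with boundary value $u_0$ and $|u_\eps|\le1$. They satisfy $\mcF_\eps[u_\eps]\le\frac12\int|\nabla u_0|^2$. Any weak limit $u$ is therefore $\Ss^{N-1}$-valued, and $\int|\nabla u|^2\le\int|\nabla u_0|^2$. It suffices to show that $u=u_0$.

In the first case this follows from the identity
\[
\int_\Omega\big(|\nabla u|^2-|\nabla u_0|^2\big)=\int_\Omega\big(|\nabla(u-u_0)|^2-k^2|u-u_0|^2\big).
\]
In the second case, extend $u$ by $u_0$ to a larger concentric ball. Every $H^1$ map from a ball into $\Ss^1$ has the form $e^{i\varphi}$ with $\varphi\in H^1$ \cite{BZ}. The function $\varphi-kx_1$ takes values in $2\pi\mathbb Z$ on the connected annulus, so it is constant there. Dirichlet's principle now gives $u=u_0$.
\end{proof}

\subsection{Optimality of the exponent $1/2$}\label{half}

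We prove the last assertion of Theorem \ref{univ}. The function $W_0(t)=t^2e^{-1/|t|}$ is smooth and convex. For $k\ge4$, put
\[
s_k=2^{-k},\qquad w_k=s_k^k,\qquad h_k=s_k^6/w_k^2,\qquad\lambda_k=W_0'(s_k).
\]
Fix $\chi\in C_c^\infty((-1,0))$ with $\chi\ge0$ and $\max\chi=1$, and set
\[
W(t)=W_0(t)+\sum_{k\ge4}\lambda_kh_k\,\chi\Big(\frac{t-s_k}{w_k}\Big).
\]
Since $\lambda_k$ is comparable to $e^{-2^k}$, the function $W$ is $C^\infty$ and satisfies \eqref{W}. For the same reason, the terms of index $j>k$ and their first derivatives are uniformly $o(\lambda_k)$.

Take any minimizing family. By Proposition \ref{range}(ii), there are $b,c>0$ with $t_\eps\ge\tau_c(b\eps)$ for small $\eps$. Let $\tau=s_k+s_k^2$ and choose $\eps$ by $b^2\eps^2=2W_0'(\tau)$. Then $\eps^2$ is comparable to $\lambda_k$. Uniformly in $s\in[0,\tau]$,
\[
W(\tau)-W(s)\le\tfrac12b^2\eps^2(\tau-s),\qquad\int_s^\tau\sqrt W=o(\eps)(\tau-s).
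\]
The first inequality follows from the convexity of $W_0$. For the second, note that $W=o(\lambda_k)$ on $[0,\tau]$ apart from its $k$-th term. That term contributes at most $\sqrt{\lambda_k}\,s_k^3$ to the integral, and only when $\tau-s\ge s_k^2$. Lemma \ref{tau}(i) now gives $t_\eps\ge\tau$ for large $k$. By \eqref{two}, $\|\nabla v_\eps\|_\infty^2\ge h_k/C$.

On the other hand, $\hW=W_0$ on $[s_k,\frac32s_k]$, and $W_0'(\frac32s_k)/\lambda_k\to\infty$. By Proposition \ref{range}(i), $t_\eps<\frac32s_k$ and $W_0'(t_\eps)\le C\lambda_k$. Hence $|\Delta v_\eps|\le Ch_k/w_k$. Lemma \ref{lin} gives, for $r\le1$ and $\alpha\in(\frac12,1]$,
\[
\sqrt{h_k}\le C\big(r^{\alpha-1}[v_\eps]_\alpha+rh_k/w_k\big).
\]
Taking $r=w_k/(2C\sqrt{h_k})$, we conclude that, for some $c'>0$,
\[
[u_\eps]_\alpha\ge[v_\eps]_\alpha\ge c'w_k^{1-\alpha}h_k^{\alpha/2}=c's_k^{3\alpha}w_k^{1-2\alpha}\to\infty\qquad\text{as }k\to\infty.
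\]
This completes the proof of Theorem \ref{univ}.\qed

\end{document}
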